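# Taylor and Rodrigues formulas for all exceptional operators of Askey–Wilson type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marco and Parcet gave Taylor and Rodrigues formulas for the eigenpolynomials of $\sigma D^2+\tau SD$, where $D$ is an operator of Askey–Wilson type and $\sigma,\tau$ are polynomials of degrees at most 2 and 1. We extend both formulas to every second-order operator with rational coefficients that has eigenpolynomials in all but finitely many degrees. It suffices that $o(\sqrt n)$ of the first $n$ degrees are missing. We also prove that every such operator is an iterated Darboux transform of a hypergeometric operator. This is the difference and $q$-difference analogue of the Bochner-type theorem of García-Ferrero, Gómez-Ullate and Milson.

## 1. Introduction

### 1.1 Setting

Fix $q^{1/2}\in\mathbb C^\times$, with $q$ not a root of unity. We work on the arithmetic, quadratic, geometric and trigonometric lattices of [MP]:

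| | $x$ | $(Eg)(z)$ | $\omega=Ex-E^{-1}x$ | $X$ |
|---|---|---|---|---|
| **A** | $z$ | $g(z+\frac12)$ | $1$ | $\mathbb C$ |
| **Q** | $z^2$ | $g(z+\frac12)$ | $2z$ | $\mathbb C$ |
| **G** | $z$ | $g(q^{1/2}z)$ | $(q^{1/2}-q^{-1/2})z$ | $\mathbb C^\times$ |
| **T** | $\frac12(z+z^{-1})$ | $g(q^{1/2}z)$ | $\frac12(q^{1/2}-q^{-1/2})(z-z^{-1})$ | $\mathbb C^\times$ |

Put $\mathcal P=\mathbb C[x]$, $K=\mathbb C(x)$ and $F=\mathbb C(z)$. Let $\mathcal D=F[E^{\pm2}]$ be the ring of difference operators. The operators
$$D=\omega^{-1}(E-E^{-1}),\qquad S=\tfrac12(E+E^{-1})$$
preserve $\mathcal P$ and $K$. For $s\in\frac12\mathbb Z$ write $g^{\langle s\rangle}=E^{2s}g$, and define the shifted point $p_s$ by $g^{\langle s\rangle}(p)=g(p_s)$. In cases **G** and **T** put
$$[k]=\frac{q^{k/2}-q^{-k/2}}{q^{1/2}-q^{-1/2}},\qquad \gamma_k=\frac{q^{k/2}+q^{-k/2}}2 .$$
In cases **A** and **Q** put $[k]=k$ and $\gamma_k=1$.

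A *second-order operator* is
$$L=\sigma D^2+\tau SD+\upsilon,\qquad \sigma,\tau,\upsilon\in K,\qquad \chi^\pm:=\sigma\pm\tfrac12\omega\tau\ne0 .$$
If $\deg\sigma\le2$ and $\deg\tau\le1$, let $\bar\sigma,\bar\tau$ be the values of $\sigma/x^2$ and $\tau/x$ at infinity, and put $d_k^L=\bar\sigma[k]+\bar\tau\gamma_k$. The operator is *hypergeometric* if $\sigma,\tau,\upsilon$ are polynomials of degrees at most $2,1,0$ and $(\bar\sigma,\bar\tau)\neq(0,0)$.

For a hypergeometric operator $H$ we write $h^\pm$ for its functions $\chi^\pm$, and $d_k=d_k^H$. We also set
$$h_j^\pm=(h^\pm)^{\langle\pm j/2\rangle},\qquad \nabla_j=\omega^{-1}(h_j^+E-h_j^-E^{-1}),\qquad \tau_j=\nabla_j1,\qquad H_j=\nabla_jD .$$
Thus $H-H_0$ is a constant. If $d_k\ne0$ for all $k\ge0$, each $H_j$ with $j\ge 0$ has distinct eigenvalues on $\mathcal P$ and a monic eigenpolynomial $P^{(j)}_n$ of every degree $n$. Write $P_n=P_n^{(0)}$.

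### 1.2 Known results

The main theorems of Marco and Parcet are the following two formulas.

**Taylor formula** [MP, Theorem 3.4]. Let $\theta_s=x(p_{\pm s})$, where $h^\mp(p)=0$, and put $e_i=\tau_i(\theta_{i/2})$. Then
$$P_n=\sum_{j=0}^nt_{n,j}\prod_{i=0}^{j-1}(x-\theta_i),\qquad t_{n,j}=\prod_{i=j}^{n-1}\frac{[i+1]\,e_i}{[n-i]\,d_{n+i-1}}. \tag{1}$$
Such a point $p$ exists except in the two $q$-Hermite cases.

**Rodrigues formula** [MP, Theorem 3.10]. A meromorphic solution $\rho=\rho_0$ of $\rho h^+=(\rho h^-)^{\langle1\rangle}$ determines meromorphic functions $\rho_j$ of $x$ with $\rho_{j+1}^{\langle\pm1/2\rangle}=\rho_jh_j^\pm$, and
$$\Big(\prod_{j=0}^{n-1}d_{n-1+j}\Big)\rho P_n=D^n\rho_n. \tag{2}$$

Later work gave regularity criteria and functional Rodrigues formulas [CMP, C], and a unified treatment in Newton bases [V]. These results also concern hypergeometric families. By the lattice versions of Bochner's theorem [GH, I, VZ], nothing else occurs when every degree is present.

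If finitely many degrees may be missing, there are many more operators, called *exceptional*. Large families were constructed by Odake and Sasaki [OS] and by Durán [D1, D2], some with arbitrarily many continuous parameters.

For differential operators, Gómez-Ullate, Kamran and Milson [GKM] conjectured that all exceptional operators come from classical ones by Darboux transformations. García-Ferrero, Gómez-Ullate and Milson [GGM] proved this, without the conjectured bound on the number of steps. The recent solution of the Bochner–Krall problem [CS] also concerns differential operators. To my knowledge, no counterpart of [GGM] was known on any of the four lattices above.

### 1.3 New results

Let $N(n)$ be the number of degrees $0\le k<n$ in which $L$ has no eigenpolynomial. A *Darboux transformation* replaces a second-order operator $Y'Y+\mu$ by $YY'+\mu$, where $Y,Y'\in KD+KS$ and $\mu\in\mathbb C$.

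**Theorem 1.** *For a second-order operator $L$ on any of the four lattices, the following are equivalent.*

1. $\liminf_{n\to\infty} N(n)/\sqrt n=0$.
2. *$L$ has eigenpolynomials in all but finitely many degrees.*
3. *$LB=BH$ for some hypergeometric $H$ and some nonzero $B\in\mathcal D$ with $B\mathcal P\subset\mathcal P$.*

*When these hold, $L$ is obtained from a hypergeometric operator by finitely many Darboux transformations and a conjugation by a rational function of $x$.*

**Theorem 2.** *Let $L$ satisfy these conditions. For large $n$ it has a unique monic eigenpolynomial $f_n$ of degree $n$. One can choose $H$ and $B$ in condition 3, with $d_k\neq0$ for all $k\ge0$, together with integers $m,M\ge0$ and functions $c_0=1,c_1,\dots,c_M$, so that the statements below hold for all large $n$. The $c_i(n)$ are rational in $n$ in cases* **A**, **Q**, *and rational in $q^n$ in cases* **G**, **T**.

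**(a)** *$BP_{n-m}$ is a nonzero multiple of $f_n$, and $f_n=\sum_{i=0}^Mc_i(n)P_{n-i}$.*

**(b) Rodrigues formula.** *With $\nu=n-M$ and $\rho,\rho_j$ as in (2),*
$$\Big(\prod_{j=0}^{\nu-1}d_{n-1+j}\Big)\rho f_n=D^{\nu}(\rho_\nu\pi_n),\qquad 
\pi_n=\sum_{i=0}^Mc_i(n)\Big(\prod_{l=1}^i\frac{d_{n+\nu-1-l}}{d_{n-1-l}}\Big)P^{(\nu)}_{M-i}.$$
*The polynomial $\pi_n$ is monic of the fixed degree $M$, with coefficients rational in $n$, respectively $q^{n/2}$.*

**(c) Taylor formula.** *Either $P_k=x^k$ for all $k$, so that (a) is already the Taylor expansion, or for every $\theta$ as in (1),*
$$f_n=\sum_{j=0}^nt_{n,j}\,R(n,j)\prod_{i=0}^{j-1}(x-\theta_i),$$
*where*
$$R(n,j)=\sum_{i=0}^Mc_i(n)\prod_{l=0}^{i-1}\frac{[n-j-l]\;d_{2n-2l-2}\;d_{2n-2l-3}}{[n-l]\;e_{n-l-1}\;d_{n+j-l-2}} .$$

Formulas (1) and (2) are the case $M=0$. In general, each Taylor coefficient is the classical one times a rational function of $j$, or of $q^j$, of degree at most $M$. We assume no orthogonality, no genericity of parameters, and nothing about $|q|$.

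**Example.** On lattice **A**, for $a\neq0$, the exceptional Charlier operator (cf. [D1])
$$L=\frac{a(x-a)}{x+1-a}(E^2-1)+\frac{x(x+1-a)}{x-a}(E^{-2}-1)$$
misses degree 1. One may take $H=a(E^2-1)+x(E^{-2}-1)$ and $B=(x-a)E^2-(x+1-a)$. Then
$$f_n=P_n+nP_{n-1}+naP_{n-2},\qquad R(n,j)=1-\frac{j(n-j)}{(n-1)a}.$$

**Scope.** Condition 1 cannot be weakened to $N(n)\le n/2$; see the remark in §3. I do not know the optimal threshold. No bound on $M$, or on the number of Darboux steps, is claimed.

The main step of the proof is Lemma 9, which shows that a boundary term in Green's identity has no poles. This makes a fixed multiple of $f_n$ quasi-orthogonal for a classical functional. Linear algebra then produces $B$.

## 2. Preliminaries

Let $\mathcal O\subset F$ be the ring of functions regular on $X$. An element of $K\cap\mathcal O$ lies in $\mathcal P$, except that in case **G** it must also be regular at $0$. An *orbit* is a set $o=\{p_j:j\in\mathbb Z\}\subset X$, and the points $p_j$ are distinct. For $g\in F^\times$ put $v_o(g)=\sum_{p\in o}\operatorname{ord}_pg$.

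The ring $F[E^{\pm1}]$ is a domain. The fixed field of $E^2$ in $F$ is $\mathbb C$, so a nonzero element of $\mathcal D$ has a finite-dimensional kernel in $F$.

In cases **Q** and **T**, let $*$ be the substitution $z\mapsto-z$, respectively $z\mapsto1/z$. Its fixed field is $K$. Extend it to an automorphism of $F[E^{\pm1}]$ by $E^*=E^{-1}$, and call the fixed operators *symmetric*. Both $D$ and $S$ are symmetric. In cases **A** and **G**, call every operator symmetric.

The second-order operators are exactly the symmetric operators
$$L=a_+E^2+a_0+a_-E^{-2}\quad\text{with } a_+a_-\ne0,\qquad\text{and then}\quad a_\pm=\frac{\chi^\pm}{\omega\,\omega^{\langle\pm1/2\rangle}}. \tag{3}$$
For integers $i,j$ we have
$$x^{\langle i\rangle}-x^{\langle j\rangle}=[i-j]\,\omega^{\langle(i+j)/2\rangle}. \tag{4}$$
The Wronskian
$$W(f,g)=Sf\cdot Dg-Sg\cdot Df=\omega^{-1}\big(f^{\langle-1/2\rangle}g^{\langle1/2\rangle}-f^{\langle1/2\rangle}g^{\langle-1/2\rangle}\big)$$
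is a polynomial when $f,g$ are. Formula (3) gives Green's identity
$$fLg-gLf=\omega^{-1}(\chi^+E-\chi^-E^{-1})W(f,g). \tag{5}$$
If $f\in K$ and $f=x^n+O(x^{n-1})$ at infinity, with $n\in\mathbb Z$, then
$$Df=[n]x^{n-1}+O(x^{n-2}),\qquad Sf=\gamma_nx^n+O(x^{n-1}). \tag{6}$$

Put $\Delta_i=D^i$ for even $i$ and $\Delta_i=SD^i$ for odd $i$.

**Lemma 3.** *Every $Y\in\mathcal D$ is uniquely a finite sum $\sum b_i\Delta_i$ with $b_i\in F$. If $Y\mathcal P\subset\mathcal P$, then all $b_i\in\mathcal P$. If $Y\ne0$ and all $b_i\in K$, then*
$$\deg Yf=\deg f+\max_i(\deg b_i-i)$$
*for all polynomials $f$ of large degree.*

*Proof.* The operator $\Delta_i$ kills $1,\dots,x^{i-1}$ and sends $x^i$ to a nonzero constant. So $\Delta_0,\dots,\Delta_{2k}$ are independent over $F$, and hence form a basis of $\sum_{|j|\le k}FE^{2j}$. Applying $Y$ to $1,x,x^2,\dots$ in turn gives the second claim.

Let $\delta_i(n)$ be the coefficient of $x^{n-i}$ in $\Delta_ix^n$. By (6) it is a polynomial in $n$ or a Laurent polynomial in $q^{n/2}$. The $\delta_i$ are linearly independent by the same triangularity. A nontrivial combination of them therefore has finitely many integer zeros, which gives the last claim. ∎

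**Lemma 4.** *If $L$ is a second-order operator, $\eta\in\mathcal P$, and $L^k(\eta\mathcal P)\subset\mathcal P$, then*
$$\eta^{\langle\pm k\rangle}\prod_{i=0}^{k-1}(\chi^\pm)^{\langle\pm i\rangle}\in\mathcal O .$$

*Proof.* Write $L^k\circ\eta=\sum_{|j|\le k}b_jE^{2j}$. By hypothesis, $\sum_j b_jG(x^{\langle j\rangle})\in\mathcal O$ for every $G\in\mathbb C[y]$, and hence for every $G\in\mathcal O[y]$. Take $G(y)=\prod_{j=-k}^{k-1}(y-x^{\langle j\rangle})$. By (4),
$$b_k\prod_{i=0}^{k-1}\omega^{\langle i\rangle}\omega^{\langle i+1/2\rangle}\in\mathcal O.$$
Now use $b_k=\eta^{\langle k\rangle}\prod_{i=0}^{k-1}a_+^{\langle i\rangle}$ and (3). The other sign is treated in the same way. ∎

We use two facts from [MP]. First, by [MP, §4], the functions $\sigma,\tau$ are polynomials of degrees at most $2,1$ exactly when $h^\pm=\sigma\pm\omega\tau/2$ have the following form.

- **A**: polynomials of degree at most 2 with the same coefficient of $z^2$.
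- **Q**: $h^+$ is a polynomial in $z$ of degree at most 4, and $h^-=(h^+)^*$.
- **G**: polynomials of degree at most 2 with the same constant term.
- **T**: $h^+\in\operatorname{span}\{z^{-2},\dots,z^2\}$, and $h^-=(h^+)^*$.

Second, by [MP, Lemmas 3.1 and 3.2], each $H_j$ is hypergeometric, $d_k^{H_j}=d_{k+2j}$, and $DH_j=(H_{j+1}+\text{const})D$. Hence, when $d_k\neq0$ for all $k\geq0$,
$$DP_n^{(j)}=[n]P_{n-1}^{(j+1)},\qquad \nabla_jP_{n-1}^{(j+1)}=d_{n-1+2j}P_n^{(j)}. \tag{7}$$

## 3. First consequences of condition 1

In §§3–7 we assume condition 1, except where the converse is proved.

The operator $L$ has eigenpolynomials of arbitrarily large degree, so Lemma 3 gives $\deg\sigma\le2$, $\deg\tau\le1$ and $\deg\upsilon\le0$. By (6), if $f\in K$ and $f=x^n+O(x^{n-1})$, then $Lf=\lambda_nx^n+O(x^{n-1})$, where
$$\lambda_n=[n]d^L_{n-1}+\upsilon(\infty),\qquad\lambda_n-\lambda_j=[n-j]\,d^L_{n+j-1}. \tag{8}$$
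We have $(\bar\sigma,\bar\tau)\ne(0,0)$, since otherwise $L-\upsilon(\infty)$ would have an infinite-dimensional kernel. So $d_k^L=0$ for at most one integer $k$. It follows that, for each fixed $j_0\in\mathbb Z$ and all large $n$,
$$\lambda_j\neq\lambda_n\quad\text{whenever } j\ge j_0\text{ and } j\ne n. \tag{9}$$

**Lemma 5.** *There is an $L$-invariant subspace $U\subset\mathcal P$ containing a nonzero ideal $\eta\mathcal P$. For all large $n$, $L$ has a unique monic eigenpolynomial $f_n$ of degree $n$.*

*Proof.* Let $U_k=\{f\in\mathcal P:L^jf\in\mathcal P\text{ for }0\le j\le k\}$. Let $\Sigma$ be the finite set of poles of $a_\pm,a_0$ in $X$, together with $0$ in case **G**.

For $j\le k$, the poles of the coefficients of $L^j$ in $X\cup\Sigma$ have order $O(k)$ and lie at points $p_i$ with $p\in\Sigma$, $|i|\le k$. So $f\in U_k$ whenever $f$ vanishes to a suitable order $O(k)$ at all $p_i$ with $p\in\Sigma$, $|i|\le2k$. Thus $U_k\supset\eta_k\mathcal P$ for some $\eta_k\ne0$ with $\deg\eta_k\le Ck^2$, where $C$ is a fixed integer.

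Suppose the chain $U_0\supset U_1\supset\cdots$ were strictly decreasing. Then $U_k$ would have codimension at least $k$, so it would miss at least $k$ degrees, all below $Ck^2$. Every eigenpolynomial lies in $U_k$, so $N(Ck^2)\ge k$ for all $k$. Since $N$ is nondecreasing, this contradicts condition 1.

Hence $U_k=U_{k+1}$ for some $k$, and $U=U_k$ is invariant. It contains polynomials of every large degree, and $L$ acts on it triangularly. Now (9) gives the existence and uniqueness of $f_n$. ∎

Lemma 4 gives $v_o(\eta)+k\,v_o(\chi^\pm)\ge0$ for all $k$. Therefore
$$v_o(\chi^\pm)\ge0\quad\text{for every orbit }o. \tag{10}$$

**Remark.** Take the Wilson operator with $h^+=(z+\frac13)^4$ on lattice **Q**, and regard it as an operator on lattice **A**. It has eigenpolynomials of every even degree in $z$, so $N(n)\le n/2$. Its function $\chi^+$ on **A** is $(z+\frac13)^4/(2z(2z+1))$, which violates (10). So it does not satisfy the conditions of Theorem 1.

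In case **G** we must also examine the fixed point $0$. Let $\kappa\ge0$ be the largest pole order of $a_+,a_0,a_-$ there. Then
$$Lz^l=\iota(l)z^{l-\kappa}+O(z^{l-\kappa+1}),\qquad \iota(l)=\iota_+q^l+\iota_0+\iota_-q^{-l}.$$

**Lemma 6.** *In case* **G** *one of the following holds.*

- *$\kappa=0$, and both $\chi^\pm$ vanish at $0$ to order at least 2. We call this the **monomial case**.*
- *$\kappa=1$, and both $\chi^\pm$ vanish at $0$, at least one of them simply.*
- *$\kappa=2$, the values $\chi^\pm(0)$ are finite and nonzero, and their ratio lies in $q^{\mathbb Z}$.*

*Proof.* The case $\kappa=0$ follows from (3). If $\kappa\ge1$, then $\iota\not\equiv0$, so $\iota$ has at most two integer zeros.

The function $\iota$ has a zero in every residue class modulo $\kappa$. Otherwise, choose $f\in\eta\mathcal P$ whose order at $0$ lies in a class without zeros. Then $\operatorname{ord}_0L^jf=\operatorname{ord}_0f-j\kappa$ becomes negative, which is impossible. So $\kappa\le2$.

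If $\kappa=1$, then $\iota$ is nonconstant, so $(\iota_+,\iota_-)\ne(0,0)$. If $\kappa=2$, then $\iota$ has two zeros $l_1,l_2$, so $\iota_\pm\neq0$ and $\iota_-/\iota_+=q^{l_1+l_2}$. Now apply (3). ∎

## 4. A hypergeometric model

Write $g_1\sim g_2$ if $g_1/g_2=g^{\langle1\rangle}/g$ for some $g\in F^\times$. Call a hypergeometric operator $H$ *regular* if it satisfies the following three conditions.

- **(R1)** $d_k\ne0$ for all $k\ge0$.
- **(R2)** If $p\in X$ and $h^-(p)=0$, then $h^+(p_l)\ne0$ for all integers $l\ge0$.
- **(R3)** In case **G**, either $h^\pm(0)\ne0$, or $q^l(h^+)'(0)\ne(h^-)'(0)$ for all integers $l\ge0$.

If $H$ is regular, then so is $H_j$ for every $j\ge0$.

**Lemma 7.** *There are a hypergeometric $H$ satisfying (R1) and an even integer $m\ge0$ such that*
$$h^\pm\sim\chi^\pm,\qquad d_k=d^L_{k+2m},\qquad HP_{k}=\lambda_{k+m}P_{k}. \tag{11}$$
*In the monomial case $P_k=x^k$. In every other case $H$ is regular.*

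We call such an $H$ a *model* of $L$. If $H$ is a model, then so is $H_{2k}$ plus a suitable constant, with $m+2k$ in place of $m$.

*Proof.* We have $z-p\sim z-p_1$ for $p\in X$, and also $q\sim1$ in cases **G** and **T**. By (10), every pole of $\chi^\pm$ in $X$ can be cancelled against a zero in the same orbit. So $\chi^\pm\sim h^\pm$ for some $h^\pm\in\mathcal O$, and any zero of $h^\pm$ in $X$ may still be moved along its orbit. In cases **Q** and **T** we construct only $h^+$, and put $h^-=(h^+)^*$.

We first make $h^\pm$ define a hypergeometric operator with the same $\bar\sigma,\bar\tau$ as $L$.

*Cases* **A**, **Q**. At infinity, $\chi^\pm/h^\pm=1+k_\pm/z+O(z^{-2})$ with $k_\pm\in\mathbb Z$. If $h^\pm$ is nonconstant, move one zero to make $k_\pm=0$. Whether or not $h^\pm$ is constant, $\chi^\pm-h^\pm$ is then $O(1)$ in case **A** and $O(z^2)$ in case **Q**. This suffices.

*Case* **T**. The function $\chi^+$ has poles of order at most 2 at $0$ and $\infty$. The numbers $\bar\sigma,\bar\tau$ are determined by its coefficients of $z^{-2}$ at $0$ and of $z^2$ at $\infty$. The values of $\chi^+/h^+$ at $0$ and $\infty$ lie in $q^{\mathbb Z}$. If $h^+$ has a zero in $X$, make both values 1 by multiplying $h^+$ by a power of $q$ and moving that zero. If $h^+$ is a monomial, only one of the two coefficients is nonzero, and we normalise at that end.

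*Case* **G**. Again $\chi^\pm/h^\pm$ takes values in $q^{\mathbb Z}$ at $0$ and $\infty$. Normalise the values at $\infty$ to be 1. By Lemma 6, the $h^\pm$ are polynomials of degree at most 2. If $\kappa\le1$, both vanish at $0$. If $\kappa=2$, then $h^+(0)/h^-(0)\in q^{\mathbb Z}$. At least one of $h^\pm$ has degree 2, and moving one of its zeros gives $h^+(0)=h^-(0)$.

Now replace the resulting operator by its iterate $H_m+\lambda_m$, with $m$ even and large. The relations $h^\pm\sim\chi^\pm$ persist, and (11) follows from (8).

Condition (R1) holds because $d^L_k$ has at most one integer zero. Condition (R2) holds because the zeros of $h^+$ and $h^-$ have moved by $-m/2$ and $m/2$ steps respectively. Condition (R3) is clear if $\kappa=2$. If $\kappa=1$, it holds because the derivatives $(h^\pm)'(0)$ are not both zero and have been multiplied by $q^{\pm m/2}$. If $\kappa=0$, both $h^\pm$ are multiples of $z^2$, so $P_k=x^k$. ∎

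Write $\nabla=\nabla_0$. The next lemma is a form of the known regularity criterion [CMP]; we include a short proof.

**Lemma 8.** *If $H$ is regular, there is a linear functional $u$ on $\mathcal P$ such that $u(\nabla\mathcal P)=0$, $u(P_jP_k)=0$ for $j\ne k$, and $u(P_k^2)\neq0$. Consequently*
$$xP_k=P_{k+1}+\beta_kP_k+\beta_k'P_{k-1},\qquad\beta'_k\ne0\quad(k\geq1), \tag{12}$$
*and $P_k$ and $P_{k+1}$ are coprime.*

*Proof.* Since $\nabla x^k=d_kx^{k+1}+\cdots$, we have $\mathcal P=\mathbb C\oplus\nabla\mathcal P$. This defines $u$, with $u(1)=1$. By (5), $u(fHg)=u(gHf)$, so the $P_k$ are orthogonal.

Suppose some $u(P_k^2)=0$. Then $\{f:u(f\mathcal P)=0\}$ is a nonzero proper $H$-invariant ideal $\pi\mathcal P$. Lemma 4, applied to $\pi^{-1}H\pi$ with $k=1$ and $\eta=1$, gives $h^\pm\pi^{\langle\pm1\rangle}/\pi\in\mathcal O$. If $\pi$ has zeros in some orbit, let $p$ be the first and $p_l$ the last. Then $h^-(p)=h^+(p_l)=0$, contrary to (R2).

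So we are in case **G**, and $\pi=z^l$ with $l\ge1$. For $j\ge1$, $H_0z^j$ is a nonzero multiple of $z^{j-2}(h^+-q^{1-j}h^-)$. Take $j=l+1$ if $h^\pm(0)\ne0$, and $j=l$ otherwise. By (R3) the result has order $l-1$ at $0$, which contradicts invariance.

The last two assertions are standard consequences of orthogonality. ∎

## 5. Quasi-orthogonality

In this section we exclude the monomial case and fix a model $H$. Write
$$\chi^+=h^+g^{\langle1\rangle}/g,\qquad \chi^-=h^-\tilde g^{\langle-1\rangle}/\tilde g,$$
with $\tilde g=g^*$ in cases **Q** and **T**. Then $r=g\tilde g$ and $r_1=g^{\langle1/2\rangle}\tilde g^{\langle-1/2\rangle}$ lie in $K$, and $r\chi^\pm=h^\pm r_1^{\langle\pm1/2\rangle}$. So (5) becomes
$$r\,(fLv-vLf)=\nabla\big(r_1W(f,v)\big). \tag{13}$$
We want to apply $u$ to this identity. The obstacle is that $r_1$ has poles.

**Lemma 9.** *There are a nonzero $\xi\in\mathcal P$ and a finite set $\Lambda\subset\mathbb C$ with the following property. If $\mu\notin\Lambda$ and $f,v\in\mathcal P$ satisfy*
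$$(L-\mu)f=0,\qquad w:=(L-\mu)v\in\xi\mathcal P,$$
*then $\varphi=r_1W(f,v)$ is a polynomial.*

*Proof.* By (13), $\nabla\varphi=rfw$. That is,
$$h^+\varphi^{\langle1/2\rangle}=h^-\varphi^{\langle-1/2\rangle}+\omega rfw. \tag{14}$$
The poles of $\varphi$ are among the finitely many poles of $r_1$. We treat one orbit at a time. Each time we impose finitely many vanishing conditions on $\xi$ and add finitely many points to $\Lambda$.

*Step 1: poles in $X$.* Let $o$ be an orbit containing a pole of $r_1^{\langle1/2\rangle}$. Put
$$\alpha=v_o(\chi^+)=v_o(h^+),\qquad\varepsilon=v_o(\omega\,\omega^{\langle1/2\rangle}).$$
The zeros of $\omega$ in $X$ are simple, and no two of them are related by a power of $E$. So $\varepsilon\in\{0,1\}$.

Choose a segment $I=\{p_0,\dots,p_{k-1}\}\subset o$, with $p=p_0$, containing all zeros and poles in $o$ of $\chi^+$, $h^+$, $\omega$, $\omega^{\langle1/2\rangle}$ and $r_1^{\langle1/2\rangle}$. If $\varepsilon=1$, choose it so that its midpoint $p_{(k-1)/2}$ is a zero of $\omega$. Since $p_{-1}\notin I$, both $\omega$ and $r_1$ are finite and nonzero at $p_{-1/2}$.

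Define $y_j=f^{\langle-1\rangle}v^{\langle j\rangle}-v^{\langle-1\rangle}f^{\langle j\rangle}$. Then $y_{-1}=0$, $y_0=(\omega W(f,v))^{\langle-1/2\rangle}$, and
$$a_+^{\langle j\rangle}y_{j+1}+(a_0^{\langle j\rangle}-\mu)y_j+a_-^{\langle j\rangle}y_{j-1}=f^{\langle-1\rangle}w^{\langle j\rangle}.$$
Solving this recurrence gives
$$y_k=G(\mu)\,y_0+f^{\langle-1\rangle}\sum_{j=0}^{k-1}G_j(\mu)\,w^{\langle j\rangle}, \tag{15}$$
where $G,G_j\in F[\mu]$ depend only on $L$ and $k$.

The coefficient of $\mu^k$ in $G$ is $\prod_{j=0}^{k-1}1/a_+^{\langle j\rangle}$, which has order $\varepsilon-\alpha$ at $p$. Hence the coefficient of $(z-p)^{\varepsilon-\alpha}$ in the Laurent expansion of $G(\mu)$ is a nonzero polynomial in $\mu$. Put its roots in $\Lambda$. Then
$$\operatorname{ord}_pG(\mu)\le\varepsilon-\alpha .$$

Since $f$ and $v$ are polynomials in $x$, the function $y_k$ is divisible in $\mathcal O$ by
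$$x^{\langle k\rangle}-x^{\langle-1\rangle}=[k+1]\,\omega^{\langle(k-1)/2\rangle}.$$
By our choice of midpoint, $\operatorname{ord}_py_k\ge\varepsilon$.

The orders $\operatorname{ord}_pG_j(\mu)$ are bounded below independently of $\mu$. Require $\xi$ to vanish on $I$ to so high an order that the last term of (15) has order at least $\varepsilon$ at $p$, and $\omega r\xi$ has order at least $\alpha$ at every point of $I$. Then (15) gives $\operatorname{ord}_py_0\ge\alpha$. Equivalently, $\varphi$ has order at least $\alpha$ at $p_{-1/2}$.

Now apply (14) at $p_0,p_1,\dots,p_{k-1}$ in turn. Since $h^\pm\in\mathcal O$, we obtain
$$\operatorname{ord}_{p_{j+1/2}}\varphi\ \ge\ \alpha-\sum_{i=0}^j\operatorname{ord}_{p_i}h^+\ \ge\ 0\qquad(0\le j<k).$$
So $\varphi^{\langle1/2\rangle}$ has no pole in $o$.

*Step 2: the point $0$ in case* **G**, *with $\kappa=2$.* Require $r\xi$ to be regular at $0$. Since $h^+(0)=h^-(0)\ne0$, a pole of $\varphi$ at $0$ would give a pole of $h^+\varphi^{\langle1/2\rangle}-h^-\varphi^{\langle-1/2\rangle}$ of the same order. This contradicts (14).

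*Step 3: the point $0$ in case* **G**, *with $\kappa=1$.* Put $b=\max(0,-\operatorname{ord}_0r_1)$ and require $z^b\mid\xi$. We may assume that $f,v$ are linearly independent. Their span has a basis $g_1,g_2$ with orders $l_1<l_2$ at $0$, and $\operatorname{ord}_0W(f,v)\ge l_2-1$. If $l_2>b$, we are done.

Suppose $l_2\le b$. Then the coefficient of $z^{l-1}$ in $(L-\mu)g_i$ vanishes for all $l\le l_2$. In particular $\iota(l_1)=\iota(l_2)=0$. So $l_1,l_2$ are the only integer zeros of $\iota$, and they depend only on $L$.

Write $g_1=\sum_{l\ge l_1}s_lz^l$ with $s_{l_1}=1$. For $l_1<l\le l_2$,
$$\iota(l)s_l=\mu s_{l-1}+\sum_{l'<l}C_{l,l'}s_{l'},$$
where the constants $C_{l,l'}$ depend only on $L$. By induction, for $l<l_2$, $s_l$ is a fixed polynomial in $\mu$ of exact degree $l-l_1$. The equation for $l=l_2$ then says that $\mu$ is a root of a fixed polynomial of degree $l_2-l_1\ge1$. Put its roots in $\Lambda$. ∎

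**Proposition 10.** *There are a nonzero $\psi\in\mathcal P$ and an integer $b$ such that, for all large $n$,*
$$\psi f_n\in\operatorname{span}\{P_k:|k-n|\le b\}. \tag{16}$$

*Proof.* Replace $\xi$ by a multiple so that $\eta\mid\xi$ and $\psi:=r\xi\in\mathcal P$. Let $n$ be large, so that $\lambda_n\notin\Lambda$, and let $\zeta\in\mathcal P$ have degree less than $n-\deg\xi$.

By (9), $L-\lambda_n$ is invertible on $\{v\in U:\deg v<n\}$. This space contains $\xi\zeta$, so $\xi\zeta=(L-\lambda_n)v$ for some polynomial $v$. By (13) and Lemma 9,
$$\psi f_n\zeta=\nabla\big(r_1W(f_n,v)\big)\in\nabla\mathcal P .$$
Hence $u(\psi f_n\zeta)=0$ for all such $\zeta$, and Lemma 8 gives (16). ∎

## 6. The intertwiner

**Proposition 11.** *Let $H$ be a regular model for which (16) holds. Then there is $B\in\mathcal D$ such that $B\mathcal P\subset\mathcal P$, $LB=BH$, and $BP_{n-m}\in\mathbb C^\times f_n$ for all large $n$.*

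*Proof.* Let $\mu_k=\lambda_{k+m}$. By (12), $P_{k\pm1}$ is a nonzero multiple of $(H-\mu_k)(H-\mu_{k\mp1})\,xP_k$. Thus
$$P_{k\pm1}\in\mathcal AP_k,\qquad\mathcal A=\operatorname{span}_{\mathbb C}\{x,\ H\circ x,\ H^2\circ x\}. \tag{17}$$
By (16), there are fixed operators $Y_1,\dots,Y_t\in\mathcal D$, each mapping $\mathcal P$ into $\psi^{-1}\mathcal P$, such that
$$f_n\in\operatorname{span}_{\mathbb C}\{Y_iP_{n-m}:1\le i\le t\}\quad\text{for all large }n. \tag{18}$$

The operators $1,E^2,H,E^2H,H^2,\dots$ form a left $F$-basis of $\mathcal D$, because each introduces exactly one new power of $E^2$. So the map
$$Y=\sum_j(\alpha_j+\beta_jE^2)H^j\ \longmapsto\ \widehat Y(\mu)=\Big(\sum_j\alpha_j\mu^j,\ \sum_j\beta_j\mu^j\Big)$$
is a bijection $\mathcal D\to F[\mu]^2$. It turns right multiplication by $H$ into multiplication by $\mu$. If $\widehat Y(\mu_k)=(\alpha,\beta)$, then $YP_k=\alpha P_k+\beta P_k^{\langle1\rangle}$.

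*Claim.* Let $V\subset F$ be a finite-dimensional $\mathbb C$-subspace. For large $k$, no nonzero $(\alpha,\beta)\in V^2$ satisfies $\alpha P_k+\beta P_k^{\langle1\rangle}=0$.

Otherwise $\beta\ne0$, and (17) gives $P_{k+1}/P_k=\alpha'-\beta'\alpha/\beta$, with $\alpha',\beta'$ in a fixed finite-dimensional space. The right side has a bounded number of poles, counted with multiplicity. The left side has at least $k$, by coprimality. This proves the claim.

Put $Z_i=LY_i-Y_iH$. Choose $V$ so that all $\widehat Y_i$ and $\widehat Z_i$ lie in $V[\mu]^2$. In a basis of $V^2$, they are the columns of two matrices $\mathbf Y(\mu)$ and $\mathbf Z(\mu)$ over $\mathbb C[\mu]$.

Suppose that $\ker\mathbf Z\subset\ker\mathbf Y$ over $\mathbb C(\mu)$. Then $\mathbf Y=\mathbf M\mathbf Z$ for some matrix $\mathbf M$ over $\mathbb C(\mu)$. Take $n$ large, so that $\lambda_n$ is not a pole of $\mathbf M$. By (18), $f_n=\sum s_iY_iP_{n-m}$ for some $s\in\mathbb C^t$. Then
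$$\sum s_iZ_iP_{n-m}=(L-\lambda_n)f_n=0.$$
The claim gives $\mathbf Z(\lambda_n)s=0$. Hence $\mathbf Y(\lambda_n)s=0$, and so $f_n=0$, a contradiction.

There is therefore $s\in\mathbb C[\mu]^t$ with $\mathbf Zs=0$ and $\mathbf Ys\ne0$. The operator $B=\sum Y_i\,s_i(H)$ is nonzero, and
$$LB-BH=\sum Z_i\,s_i(H)=0.$$

For large $n$, the function $BP_{n-m}\in\psi^{-1}\mathcal P$ is nonzero, because $\ker B$ is finite-dimensional. It is an eigenfunction of $L$ with eigenvalue $\lambda_n$. By (9) with $j_0=-\deg\psi$, every nonzero eigenfunction in $\psi^{-1}\mathcal P$ with this eigenvalue has degree $n$. So that eigenspace is one-dimensional, and $BP_{n-m}\in\mathbb C^\times f_n$.

Finally, multiply $B$ on the right by $\prod_{0\le k<k_0}(H-\mu_k)$, with $k_0$ large. This kills the remaining $P_k$, so that $B\mathcal P\subset\mathcal P$. ∎

## 7. Proof of Theorem 2 and of the equivalences

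### Rationality of the top coefficients

Let $y=z/2$ in case **T**, and $y=x$ otherwise. At infinity,
$$Ly^n=\sum_{i\ge0}\ell_i(n)y^{n-i},\qquad \ell_0(n)=\lambda_n.$$
In cases **G** and **T**, each $\ell_i$ is a Laurent polynomial in $q^n$, by (3). In cases **A** and **Q**, it is a polynomial in $n$, by the binomial theorem.

Write $f_n=\sum_{i\ge0}\phi_i(n)y^{n-i}$. Then $\phi_0=1$ and
$$(\lambda_n-\lambda_{n-i})\,\phi_i(n)=\sum_{l<i}\ell_{i-l}(n-l)\,\phi_l(n).$$
By (9), each $\phi_i(n)$ is, for large $n$, a rational function of $n$, respectively $q^n$. The same holds for the coefficients of $P_n$.

Suppose $f_n=\sum_{i=0}^Mc_i(n)P_{n-i}$ with $M$ fixed. Comparing the top $M+1$ coefficients gives a unitriangular system for the $c_i$. So the $c_i$ are rational in the same sense.

### Part (a) outside the monomial case

Propositions 10 and 11 give an intertwiner $B$. It remains to remove the factor $\psi$ from (16).

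Say that an operator $Y$ has *type $j$* if there is a constant $b$ such that
$$YP_n^{(l)}\in\operatorname{span}\{P_k^{(l+j)}:|k-n|\le b\}\qquad\text{for all } l,n\ge0.$$
Operators of a given type form a vector space, and types add under composition. We note three facts.

- Multiplication by a polynomial has type 0, by (12) for the regular operators $H_l$.
- The operator $D$ has type 1, by (7). So does $S$, because $Sf=D(xf)-S(x)\,Df$.
- The identity also has type 2. Indeed, Lemma 3 gives $S^2=1+b_1SD+b_2D^2$ with $b_1,b_2\in\mathcal P$.

By Lemma 3, $B\in\sum_{i\le2k}\mathcal P\Delta_i$ for some $k$. So $B$ has type $2k$. Hence there is a fixed $M$ such that, for large $n$, $f_n$ is a combination of $P^{(2k)}_n,\dots,P^{(2k)}_{n-M}$.

Replace $H$ by the model $H_{2k}+\text{const}$, and apply Proposition 11 again with $\psi=1$. This proves (a).

### Part (a) in the monomial case

Put $l_n=\operatorname{ord}_0f_n$. Then $0\le l_n\le n$ and $\iota(l_n)=\lambda_n$. So the $l_n$ are distinct for $n\ge n_0$, with $n_0$ large, and therefore
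$$\sum_{n=n_0}^{n_1}(n-l_n)\le n_0(n_1-n_0+1)\qquad\text{for all }n_1\ge n_0.$$
The nonnegative integers $n-l_n$ thus have bounded averages, so they take some value $M$ infinitely often. Hence $\iota(n-M)=\lambda_n$ identically, since both sides are Laurent polynomials in $q^n$.

It follows that $\lambda_{l_n+M}=\lambda_n$, and (9) gives $l_n=n-M$ for large $n$. So $f_n=\sum_{i=0}^Mc_i(n)x^{n-i}$, and here $P_k=x^k$.

Write $c_i(k+m)=b_i(q^k)/b_0(q^k)$ for $k\ge k_0$, where the $b_i$ are polynomials that all vanish at $q^k$ for $0\le k<k_0$. Put
$$B=\sum_iz^{m-i}\,b_i(E^2).$$
Then $Bx^k=0$ for $k<k_0$, and $Bx^k=b_0(q^k)f_{k+m}$ for $k\geq k_0$. So $B\mathcal P\subset\mathcal P$. The operator $LB-BH$ kills $\mathcal P$, and hence is zero.

### Part (b)

Applying (7) $\nu$ times gives
$$\nabla_0\cdots\nabla_{\nu-1}P^{(\nu)}_{M-i}=\Big(\prod_{j=0}^{\nu-1}d_{n-i-1+j}\Big)P_{n-i}.$$
Also
$$\prod_{j=0}^{\nu-1}\frac{d_{n-1+j}}{d_{n-i-1+j}}=\prod_{l=1}^i\frac{d_{n+\nu-1-l}}{d_{n-1-l}}.$$
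Together with (a), these give
$$\Big(\prod_{j=0}^{\nu-1}d_{n-1+j}\Big)f_n=\nabla_0\cdots\nabla_{\nu-1}\pi_n .$$
This form of the formula needs no weight. The stated form follows from $\rho_j\nabla_j\varphi=D(\rho_{j+1}\varphi)$.

On polynomials of degree at most $M$, the matrix of $H_\nu$ is triangular with distinct diagonal entries. Its entries are polynomials in $\nu$, respectively Laurent polynomials in $q^{\nu/2}$. So the coefficients of $\pi_n$ are rational as claimed.

### Part (c)

Outside the monomial case, $H$ is regular. If some $e_l=0$, then (1) shows that $P_{l+1}$ and $P_{l+2}$ both vanish at $\theta_0$, contrary to Lemma 8. So all $e_l\neq0$.

From (1), with $t_{k,j}=0$ for $j>k$,
$$t_{k-1,j}=t_{k,j}\,\frac{[k-j]\,d_{2k-2}\,d_{2k-3}}{[k]\,e_{k-1}\,d_{k+j-2}}\qquad(k\ge2).$$
Iterate this identity and substitute (1) into (a). This completes the proof of Theorem 2 under condition 1.

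### The equivalences in Theorem 1

Part (a) shows that 1 implies 3, and 2 trivially implies 1.

Assume 3. By (8) applied to $H$, this operator has an eigenpolynomial of every large degree $k$. By Lemma 3, $B$ maps it to a polynomial of degree $k+t$, with $t$ independent of $k$. That image is an eigenpolynomial of $L$. So 3 implies 2. ∎

## 8. Factorisation into Darboux transformations

It remains to prove the last assertion of Theorem 1. The argument is an algebraic version of the one used for differential operators in [GGM, §3], which is credited there to Oblomkov.

Call $B=\sum_{i=0}^kb_iE^{k-2i}$, with $b_0b_k\ne0$, *centred of order $k$*. In cases **Q** and **T**, our intertwiner is symmetric by Lemma 3, and hence centred. In cases **A** and **G**, replace $B$ by a centred $BE^{-j}$ and $H$ by $E^jHE^{-j}$, which is again hypergeometric. The next lemma then finishes the proof.

**Lemma 12.** *Let $L,L'$ be second-order operators with $LB=BL'$, where $B$ is symmetric and centred of order $k$. Then $L$ is obtained from $L'$ by at most $k$ Darboux transformations and a conjugation by an element of $K^\times$.*

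*Proof.* We use induction on $k$. If $k=0$, then $B\in K^\times$ and we are done.

Let $k\ge1$. The left module $\mathcal D/\mathcal DE^kB$ has dimension $k$ over $F$. Right multiplication by $L'$ acts on it, because
$$E^kBL'=(E^kLE^{-k})\,E^kB.$$
This $F$-linear map commutes with the bijective semilinear map given by left multiplication by $E^2$. So its characteristic polynomial has $E^2$-invariant, hence constant, coefficients.

Let $\mu\in\mathbb C$ be a root. Right multiplication by $L'-\mu$ is not surjective, so the left ideal
$$J=\mathcal DE^kB+\mathcal D(L'-\mu)$$
is proper. By Euclidean division, $J$ is generated either by $L'-\mu$ or by some $E^2-w$ with $w\in F^\times$.

In the first case $B=B'(L'-\mu)$, with $B'$ symmetric and centred of order $k-2$. Cancelling $L'-\mu$ gives $LB'=B'L'$, and induction applies.

In the second case put $Y=E^{-1}(E^2-w)$. In cases **Q** and **T**, the set $E^{-1}J=EJ$ is stable under $*$, so $Y^*\in FY$. At least one of $Y+Y^*$ and $zY+(zY)^*$ is nonzero, and we replace $Y$ by it. So in all cases $Y$ is symmetric, and
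$$L'-\mu=Y'Y,\qquad B=B'Y,$$
where $Y'$ and $B'$ are centred of orders $1$ and $k-1$. They are symmetric by cancellation.

A symmetric centred operator of order 1 lies in $KD+KS$. So $L''=YY'+\mu$ is a Darboux transform of $L'$, and it is a second-order operator by (3). Finally,
$$LB'Y=B'Y(Y'Y+\mu)=B'L''Y.$$
Hence $LB'=B'L''$, and induction applies. ∎
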